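\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{The Capacity of Multi-Server Weakly-Private Information Retrieval Under Mutual Information, to All Orders in the Number of Files}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weakly-private information retrieval (WPIR) scheme lowers the download cost of private retrieval by letting the servers learn a limited amount about which file is requested. When this amount is measured by mutual information (MI), the optimal tradeoff is known for one server, but it has remained open for $N\geq2$ noncolluding servers. We give an explicit formula, based on a terminating continued fraction, for the minimum leakage with $N$ servers and $K$ files. We prove that its error is smaller than every power of $1/K$, uniformly in $N$ and in the download cost. The converse holds for linear and nonlinear schemes and for every file size. For two servers, the formula is exact for every $K$ among schemes in which no single answer is longer than a file. For two files, we determine the exact tradeoff for every $N$, with no restriction on the answers.
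\end{abstract}

\section{Introduction}

Private information retrieval (PIR), introduced by Chor \emph{et al.}~\cite{CGKS}, allows a user to obtain one of $K$ files from $N$ servers while hiding from each server which file it is. For large files the relevant cost is the download, and the largest ratio of file size to expected download is called the capacity. Sun and Jafar~\cite{SJ} showed that for replicated, noncolluding servers the capacity is $(1+1/N+\cdots+1/N^{K-1})^{-1}$. Tian \emph{et al.}~\cite{TSC} achieved it with files of only $N-1$ symbols.

Weakly-private information retrieval (WPIR)~\cite{Lin19,Samy} asks how much download can be saved if some leakage is tolerated. Mutual information (MI) was used to measure the leakage in~\cite{Lin19}, differential privacy in~\cite{Samy}, and maximal leakage in~\cite{ZGT}. For a single server, Lin \emph{et al.}~\cite{LinSingle} solved the problem under MI and maximal leakage. They reduced every scheme to one that downloads a subset of the files, and for MI they then applied a lower bound from rate-distortion theory.

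For several servers, most results under MI concern achievability. Lin \emph{et al.}~\cite{LinMulti} optimized the query distribution of the code in~\cite{TSC} numerically. Qian \emph{et al.}~\cite{Qian} solved this optimization explicitly and added direct download from one server, which gave the best previously known tradeoff. Zhao \emph{et al.}~\cite{Zhao} extended it to unequally trusted servers.

Much less is known about converses. The bound in~\cite{LinMulti} restricts the query and answer alphabets. Under MI it was shown to be tight for two files and two servers of which only one may leak. Anand \emph{et al.}~\cite{Anand} proved optimality results within a particular family of schemes, and the capacity results in~\cite{Jia,CJJ} use a different, converse-induced privacy metric. The reduction in~\cite{LinSingle} has no direct counterpart here, since an answer can be useful without determining any file by itself.

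In this paper, we prove MI converses for arbitrary answer functions. The main result determines the minimum leakage, for every number of servers, up to an error that decays faster than any power of $1/K$. It shows that a simple strategy is optimal to this precision: time share between perfectly private retrieval and a biased version of the scheme of~\cite{CGKS} run on just two randomly chosen servers. We also obtain two exact results. The first is for two servers and any number of files, provided that no answer is longer than a file. The second is for two files and any number of servers. The component codes are taken from~\cite{CGKS,TSC,LinMulti,Qian}, and our main contribution is the converses. Running those codes on a subset of the servers also strictly improves on~\cite{Qian} for all $N\geq3$ and $K\geq2$.

The rest of the paper is organized as follows. Section~\ref{sec:prelim} states the problem, and Section~\ref{sec:char} gives the two lemmas shared by all the converses. The results are stated in Section~\ref{sec:results}, and the schemes are described in Section~\ref{sec:ach}. Sections~\ref{sec:conv1}--\ref{sec:conv3} contain the converse proofs, and Section~\ref{sec:concl} concludes.

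\section{Preliminaries and Problem Statement}\label{sec:prelim}

\subsection{Notation}

We write $[a]=\{1,\ldots,a\}$, $x^+=\max(x,0)$, and $x^-=(-x)^+$. Leakage is measured in nats. We abbreviate $\cS\cup\{k\}$ and $\cS\setminus\{k\}$ to $\cS+k$ and $\cS-k$. For a function $f$ on the subsets of $[K]$, let
\[
\partial_kf(\cS)=f(\cS+k)-f(\cS-k),\qquad f_{-k}(\cS)=f(\cS-k).
\]
Neither depends on whether $k\in\cS$. Monotonicity of a set function always refers to inclusion.

\subsection{System Model}

Each of $N\geq2$ noncolluding servers stores the files $X^{(1)},\ldots,X^{(K)}$, where $K\geq2$. The files are independent and uniform on $\mathcal X^\beta$, and we identify the finite alphabet $\mathcal X$ with a cyclic group. We write $X^{\cS}$ for the files indexed by $\cS$. The requested index $M$ is uniform on $[K]$. The model is the standard one~\cite{LinMulti,Qian}.

\begin{definition}
In a WPIR scheme, the user draws a private random strategy $R$ from a finite set, where $M$, $R$, and the files are independent. Server $n$ receives a query $Q_n$ that is a function of $(M,R)$. The answer $A_q$ to a query $q$ is an arbitrary function of the files and consists of $\beta\ell(q)$ symbols of $\mathcal X$. The requested file must be retrievable:
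\[
H\bigl(X^{(M)}\mid A_{Q_1},\ldots,A_{Q_N},M,R\bigr)=0 .
\]
\end{definition}

We regard the query alphabets of different servers as disjoint. A tuple $(q_1,\ldots,q_N)$ is \emph{$k$-decodable} if $X^{(k)}$ is a function of $(A_{q_1},\ldots,A_{q_N})$. Every tuple that has positive probability given $M=k$ is $k$-decodable.

\subsection{Information Leakage and Download Cost}

The leakage and the download cost of a scheme are, respectively,
\[
\frac1N\sum_{n=1}^NI(M;Q_n)\qquad\text{and}\qquad\sum_{n=1}^N\E[\ell(Q_n)].
\]
Our schemes are symmetric in the servers and in the files. Hence, all results also hold if the leakage is maximized over the servers, or the cost over the requested files.

\section{Characterization of the Download-Leakage Tradeoff}\label{sec:char}

\subsection{The Leakage-Download Function}

\begin{definition}
For $D\geq1$, the leakage-download function $\rho(D)$ is the infimum of the leakage over all file sizes and all schemes with download cost at most $D$. The capacity at leakage $\varrho$ is $C(\varrho)=\sup\{1/D\colon\rho(D)\leq\varrho\}$.
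\end{definition}

The user can choose between two schemes at random and announce the choice. This \emph{time sharing} averages both the cost and the leakage. Since $\rho(N/(N-1))=0$ by~\cite{SJ}, it suffices to consider $1\leq D\leq N/(N-1)$.

\subsection{The Profile of a Query}

From now on, entropies involving files and answers are divided by $H(X^{(1)})$. For a query $q$, define
\[
h_q(\cS)=H(A_q\mid X^{\cS}),\qquad f_q(\cS)=I(A_q;X^{\cS})=h_q(\emptyset)-h_q(\cS).
\]
We call $f_q$ the \emph{profile} of $q$. For a tuple of queries, we write $h_n=h_{q_n}$ and $f_n=f_{q_n}$, and we put
\[
d=\sum_nh_n(\emptyset)-1\leq\sum_n\ell(q_n)-1,\qquad d(\cS)=\sum_nh_n(\cS)-1=d-\sum_nf_n(\cS).
\]
The second part of the next lemma is the basic step of the converse in~\cite{SJ}, written for fixed queries.

\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item Every profile $f$ satisfies $f(\emptyset)=0$ and $0\leq\partial_kf\leq1$, and $\partial_kf$ is nondecreasing.
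\item If a tuple is $k$-decodable and $k\notin\cS$, then $d(\cS)\geq0$ and $\sum_n\partial_kf_n(\cS)\geq1-(N-1)d(\cS)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Independence of the files gives $\partial_kf_q(\cS)=1-H(X^{(k)}\mid A_q,X^{\cS-k})$, which proves 1). For 2), decodability gives
\[
\sum_mh_m(\cS)\geq H(A_{q_1},\ldots,A_{q_N}\mid X^{\cS})=1+H(A_{q_1},\ldots,A_{q_N}\mid X^{\cS+k}).
\]
Thus $d(\cS)\geq h_n(\cS+k)\geq0$ for every $n$. Now use $\sum_n\partial_kf_n(\cS)=1+d(\cS)-\sum_nh_n(\cS+k)$.
\end{IEEEproof}

\subsection{Connection to Rate-Distortion Theory}

The following lemma is a multi-server form of the dual bound on the rate-distortion function~\cite[Th.~9.4.1]{Gallager} that was used in~\cite{LinSingle}. Each server gives a \emph{score} to each file index, based on its own query.

\begin{lemma}\label{lem:dual}
Consider a scheme with download cost at most $D$, and let $u,\lambda,\delta\geq0$. Suppose that real numbers $c_k(q)$ satisfy
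\begin{align}
\frac1K\sum_{k=1}^Ke^{c_k(q)}&\leq1+\delta&&\text{for every query }q,\label{eq:norm}\\
\sum_{n=1}^Nc_k(q_n)&\geq u-\lambda d&&\text{for every $k$ and every $k$-decodable tuple.}\label{eq:tuple}
\end{align}
Then the leakage is at least $\bigl(u-\lambda(D-1)\bigr)/N-\delta$.
\end{lemma}

\begin{IEEEproof}
The entropy $H(M\mid Q_n)$ is at most the cross entropy with respect to the distribution $e^{c_k(Q_n)}/\sum_je^{c_j(Q_n)}$. Hence $I(M;Q_n)\geq\E[c_M(Q_n)]-\delta$. Sum over $n$, and apply~\eqref{eq:tuple} and $\E[d]\leq D-1$.
\end{IEEEproof}

\section{Results}\label{sec:results}

\subsection{Any Number of Servers and Files}

For $0<\tau\leq1$, define $\alpha_w=\alpha_w(\tau)$ by
\begin{equation}\label{eq:alpha}
\alpha_K=1,\qquad\alpha_w=\frac1w\left(K-\frac{(K-w)\tau}{\alpha_{w+1}}\right),\quad w=K-1,\ldots,1 .
\end{equation}
By induction, $1\leq\alpha_w\leq K/w$ and $\alpha_w(1)=1$. Let $\tau_N$ be the smallest solution in $(0,1]$ of $\tau\alpha_1(\tau)^{N-2}=1$. Then $\tau_2=1$, and $\tau\alpha_1^{N-2}\leq1$ for all $\tau\leq\tau_N$. Define
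\begin{equation}\label{eq:rhostar}
\Lambda_\tau(D)=(2-D)\ln\alpha_1(\tau)+(D-1)\ln\tau,\qquad
\rho_\star(D)=\frac1N\sup_{0<\tau\leq\tau_N}\Lambda_\tau(D).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
For all $N,K\geq2$ and $1\leq D\leq N/(N-1)$, we have $\rho(D)\leq\rho_\star(D)$. Conversely, for every positive integer $r$ there is a number $K_0(r)$ such that
\[
\rho_\star(D)-K^{-r}\leq\rho(D)\leq\rho_\star(D)
\]
for all $K\geq K_0(r)$, all $N\geq2$, and all $1\leq D\leq N/(N-1)$.
\end{theorem}

We make no attempt to optimize $K_0(r)$, and the value given by the proof is very large. For later use, note that $\alpha_w\geq K/(2w)$ when $\tau\leq1/2$. In particular,
\begin{equation}\label{eq:half}
\tau_N\leq1/2\qquad\text{if }N\geq3\text{ and }K\geq4 .
\end{equation}

\begin{corollary}\label{cor:exp}
Fix $N\geq2$ and $1<D\leq N/(N-1)$. As $K\to\infty$,
\[
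\rho(D)=\left(1-\frac{N-1}{N}D\right)\left(\ln K-\frac{2}{K^{N-1}}\right)+O(K^{-N}).
\]
Consequently, for fixed $0\leq\bar\varrho<1$, the capacity $C(\bar\varrho\ln K)$ tends to $\min\{1,(1-1/N)/(1-\bar\varrho)\}$.
\end{corollary}

\begin{IEEEproof}
Write~\eqref{eq:alpha} as $\alpha_w-1=\frac{K-w}{w}(1-\tau/\alpha_{w+1})$. For $\tau\leq1-K^{-2}$, this gives in turn $\alpha_5-1=\Omega(1/K)$, $\alpha_4-1=\Omega(1)$, $\alpha_3=\Omega(K)$, $\alpha_2=K/2-O(1)$, and
\[
\ln\alpha_1=\ln K-2\tau/K+O(\tau/K^2).
\]
Since $\alpha_2\leq K/2$, the last estimate holds as an upper bound for all $\tau$. For large $K$, the function $(2-D)(\ln K-2\tau/K)+(D-1)\ln\tau$ is increasing on $(0,1]$.

For $N=2$, bound the supremum in~\eqref{eq:rhostar} from above using this function at $\tau=1$, and from below using $\tau=1-K^{-2}$. For $N\geq3$, \eqref{eq:half} gives $\tau_N=K^{2-N}(1+O(1/K))$. The supremum is then $\Lambda_{\tau_N}(D)+O(K^{-N})$, and $\Lambda_{\tau_N}(D)=(N-(N-1)D)\ln\alpha_1(\tau_N)$. In both cases, apply Theorem~\ref{thm:main} with $r=N$. The limit of the capacity follows because $\rho$ is nonincreasing.
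\end{IEEEproof}

Thus, the largest possible saving in leakage over plain time sharing between direct download and PIR has order exactly $K^{1-N}$ when $1<D<N/(N-1)$. For one server, in contrast to Corollary~\ref{cor:exp}, the capacity tends to zero for every $\bar\varrho<1$~\cite{LinSingle}.

\subsection{Exact Results}

For two servers the error term disappears under a condition on the answer lengths. The two-server codes in~\cite{SJ,TSC,Qian} all satisfy it.

\begin{theorem}\label{thm:two}
Let $N=2$, $K\geq2$, and $1\leq D\leq2$. For every file size, the minimum leakage among schemes with download cost at most $D$ and $\ell(q)\leq1$ for all $q$ is exactly $\rho_\star(D)$.
\end{theorem}

For two files no such condition is needed. For $m\in[N-1]$, consider the curve of download-leakage pairs
\begin{equation}\label{eq:curve}
\left(1+\frac xm,\ \frac{(1-x)m\ln a+x\ln(2-a)}{N}\right),\qquad a=\frac{2m(1-x)}{m(1-x)+x},\qquad0\leq x\leq\frac m{m+1},
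\end{equation}
with the convention $0\ln0=0$.

\begin{theorem}\label{thm:K2}
Let $K=2$ and $N\geq2$. On $[1,1+1/N]$, the function $\rho$ is the lower convex envelope of the two curves~\eqref{eq:curve} with $m=1$ and $m=N-1$. For $D\geq1+1/N$, it is zero.
\end{theorem}

\section{Achievability}\label{sec:ach}

In the basic scheme of~\cite{CGKS}, a query is a set $\cT\subseteq[K]$. The answer is $\sum_{k\in\cT}X^{(k)}$, and it is empty if $\cT=\emptyset$. The user draws a \emph{mask} $\cV\subseteq[K]-M$, sends $\cV$ to one server and $\cV+M$ to another, and subtracts the answers. We choose the ordered pair of servers uniformly and send $\emptyset$ to all other servers. Each mask of size $w$ is given probability $\pi_w$. For $N=2$, the distribution below is the one found in~\cite{Qian}, in a different parametrization.

\subsection{Motivating Example: $K=3$ Files and $N=2$ Servers}

Take $\tau=1/2$, so that $(\alpha_1,\alpha_2,\alpha_3)=(11/5,5/4,1)$, and let $(\pi_0,\pi_1,\pi_2)=(55,10,4)/79$. A server that receives $\{1\}$ has posterior $(11,2,2)/15$ for $M$, and one that receives $\{1,2\}$ has posterior $(5,5,2)/12$. The queries $\emptyset$ and $\{1,2,3\}$ reveal nothing.

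Consider the posterior of the true index divided by its prior. The product of this ratio over the two servers is $11/5$ for the empty mask and $1/2$ for every other mask. The download cost is $103/79$, and the leakage is $\frac12\bigl(\frac{55}{79}\ln\frac{11}5+\frac{24}{79}\ln\frac12\bigr)=\frac12\Lambda_{1/2}(103/79)$.

\subsection{Arbitrary Number of Files and Servers}

Choose $\pi_w/\pi_{w-1}=\tau/(\alpha_w\alpha_{w+1})$ for $w\in[K-1]$. A server receives a given set $\cT$ of size $w\geq1$ with probability $\pi_{w-1}/N$ if $M\in\cT$, and $\pi_w/N$ otherwise. By~\eqref{eq:alpha},
\[
K\Pr(M=k\mid Q_n=\cT)=\begin{cases}\alpha_w&\text{if }k\in\cT,\\ \tau/\alpha_{w+1}&\text{if }k\notin\cT.\end{cases}
\]
The empty query leaves the posterior uniform. Hence $\sum_n\ln\bigl(KP_{M|Q_n}(M|Q_n)\bigr)$ equals $\ln\alpha_1$ if $\cV=\emptyset$, and $\ln\tau$ otherwise. The cost is therefore $D_\tau=2-\pi_0$, and the leakage is $\Lambda_\tau(D_\tau)/N$.

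The cost $D_\tau$ is continuous in $\tau$ and tends to $1$ as $\tau\to0$. So every $D\in(1,D_{\tau_N}]$ equals $D_\tau$ for some $\tau\leq\tau_N$, and $\rho(D)\leq\rho_\star(D)$. At $D=1$, the empty mask gives leakage $(\ln K)/N=\rho_\star(1)$. Finally, the line $\Lambda_{\tau_N}/N$ passes through the point $(N/(N-1),0)$. Time sharing with a PIR scheme achieves this line for all remaining $D$. For $N=2$, the PIR scheme can be the above scheme with $\tau=1$, so every file size is allowed and no answer is longer than a file. This proves the achievability parts of Theorems~\ref{thm:main} and~\ref{thm:two}.

\begin{remark}
For $N\geq3$ and every $K\geq2$, this improves on~\cite{Qian} when $D>1$ is close to $1$. The tradeoff in~\cite{Qian} is the convex envelope of the point $(1,(\ln K)/N)$ and a continuous curve that starts at the higher point $(1,(N-1)(\ln K)/N)$. Its slope at $D=1$ is therefore finite. The slope of $\rho$ there is $-\infty$, because $\Lambda_\tau(D_\tau)\leq\ln K+(D_\tau-1)\ln\tau$ and $\tau$ can be arbitrarily small.
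\end{remark}

\subsection{Two Files}

We run the code of~\cite{TSC} on $m+1$ servers, chosen and ordered uniformly. Split each file into $m$ equal pieces and add a zero piece with index $0$. The query $(i,j)$ asks for the sum of piece $i$ of the first file and piece $j$ of the second. The query $(0,0)$ has an empty answer and is also sent to all unused servers. The index for the requested file runs through $0,\ldots,m$ over the chosen servers. The other index is common to these servers. It is $0$ with probability $1-x$ and uniform on $[m]$ otherwise.

The cost is $1+x/m$. A query with exactly one nonzero index gives posterior $a/2$ to the corresponding file, with $a$ as in~\eqref{eq:curve}. All other queries reveal nothing. The total leakage over the servers is thus $(1-x)m\ln a+x\ln(2-a)$. Time sharing proves the achievability part of Theorem~\ref{thm:K2}.

\section{Converse of Theorem~\ref{thm:main}}\label{sec:conv1}

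The proof has three parts. In Part~1, we score a query by averaging its profile over random sets of files, and we verify~\eqref{eq:tuple}. In Part~2, we choose the averaging measure so that, on sums of few files, the scores reproduce the posteriors of Section~\ref{sec:ach} to high accuracy. In Part~3, we verify~\eqref{eq:norm} for every profile. The main point is that a query can have very large scores only if it resembles a sum of few files. Any departure from such a sum then loses more on those files than it gains on the others.

Put $L=\ln K$ and $W=r+2$, and fix $\tau\leq\tau_N$. Throughout the section, $K$ is large, and all asymptotic estimates have constants that depend only on $W$. In particular, they are uniform in $N$, $\tau$, and the scheme.

We first truncate~\eqref{eq:alpha}. Define
\begin{equation}\label{eq:trunc}
\tilde\alpha_{W+1}=\sqrt K,\qquad w\tilde\alpha_w+\frac{(K-w)\tau}{\tilde\alpha_{w+1}}=K,\quad w=W,\ldots,1,
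\end{equation}
and set
\[
u=\ln\tilde\alpha_1,\qquad\lambda=u-\ln\tau .
\]
By downward induction, $\tilde\alpha_w=(K/w)(1-O(K^{-1/2}))$ for $w\leq W$. Thus $L-o(1)\leq u\leq L$. Subtracting the two recursions gives
\begin{equation}\label{eq:diff}
\alpha_w-\tilde\alpha_w=\frac{(K-w)\tau}{w}\cdot\frac{\alpha_{w+1}-\tilde\alpha_{w+1}}{\alpha_{w+1}\tilde\alpha_{w+1}} .
\end{equation}
Hence $(\alpha_w-\tilde\alpha_w)^+\leq O(1/K)(\alpha_{w+1}-\tilde\alpha_{w+1})^+$ for $w<W$. Since $\alpha_W\leq K$, we obtain
\begin{equation}\label{eq:uclose}
u\geq\ln\alpha_1-O(K^{1-W}).
\end{equation}
We also have
\begin{equation}\label{eq:lambda}
\lambda\geq(N-1)u .
\end{equation}
For $N=2$, this says that $\tau\leq1$. For $N\geq3$, \eqref{eq:half} gives $\alpha_{W+1}\geq K/(2W+2)\geq\tilde\alpha_{W+1}$. Then $\tilde\alpha_1\leq\alpha_1$ by~\eqref{eq:diff}, so $\tau\tilde\alpha_1^{N-2}\leq1$, which is~\eqref{eq:lambda}.

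\subsection*{Part 1: The Scores}

Let $\cS_p$ contain each element of $[K]$ independently with probability $p$. Let $\gamma$ be a positive measure on $(0,1)$ of total mass $u$, to be chosen in Part~2. For a set function $\varphi$, write
\[
\av\varphi=\int\E[\varphi(\cS_p)]\,\gamma(dp).
\]
For a query with profile $f$, put $f^*_k=f([K]-k)$ and define
\begin{equation}\label{eq:score}
c_k=\av{\partial_kf}+\av{\min\{1,(N-1)(f^*_k-f_{-k})\}}-\lambda f_k^* .
\end{equation}

\begin{lemma}\label{lem:tuple}
The scores~\eqref{eq:score} satisfy~\eqref{eq:tuple}.
\end{lemma}

\begin{IEEEproof}
Fix a $k$-decodable tuple. Let $t_n=f_n([K]-k)$ and $d^*=d([K]-k)\geq0$, so that $d=d^*+\sum_nt_n$. For $k\notin\cS$, we have $d(\cS)=d^*+\sum_n(t_n-f_n(\cS))$, where all terms are nonnegative. Lemma~\ref{lem:profile} and the subadditivity of $\min\{1,\cdot\}$ give
\[
\sum_n\partial_kf_n(\cS)\geq1-\min\{1,(N-1)d(\cS)\}\geq1-(N-1)d^*-\sum_n\min\{1,(N-1)(t_n-f_n(\cS))\}.
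\]
Take $\cS=\cS_p-k$ and average. By~\eqref{eq:lambda},
$\sum_nc_k(q_n)\geq u-(N-1)ud^*-\lambda\sum_nt_n\geq u-\lambda d$.
\end{IEEEproof}

\subsection*{Part 2: The Averaging Measure}

Denote the moments of $\gamma$ by $U_j=\int p^j\gamma(dp)$. For the sum of $w$ files, \eqref{eq:score} gives each of those files the score $U_{w-1}$. This explains the requirements below.

\begin{lemma}\label{lem:measure}
There are constants $\kappa,\varepsilon>0$, depending only on $W$, with the following property. For large $K$, there is a positive measure $\gamma$ on $[\varepsilon,p_1]$, where $p_1=e^{-\kappa/L}$, that has an atom of mass $L-O(1)$ at $p_1$ and satisfies
\begin{align}
U_j&=\ln\tilde\alpha_{j+1},&&0\leq j<W,\label{eq:mom1}\\
U_j&\leq L-\ln(j+1)-\kappa j/4,&&W\leq j\leq\sqrt L.\label{eq:mom2}
\end{align}
\end{lemma}

\begin{IEEEproof}
We use two facts about polynomials on $[1/3,2/3]$. First, for any $v_0,\ldots,v_{W-1}$ there is a polynomial $G$ of degree less than $W$ with $\int_{1/3}^{2/3}p^jG(p)\,dp=v_j$ for $j<W$, because the Gram matrix of the monomials is invertible. Moreover, there is a constant $C_1=C_1(W)$ such that $\max_j|v_j|\leq W\kappa$ implies $|G|\leq C_1\kappa$ on this interval.

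Second, let $P$ be a positive multiple of the $W$-th derivative of $(p-1/3)^W(p-2/3)^W$, scaled so that $|P|\leq1/3$ on the interval. This is a shifted Legendre polynomial. Integrating by parts $W$ times shows that $\mu_j=\int_{1/3}^{2/3}p^jP(p)\,dp$ is zero for $j<W$ and positive for $j\geq W$.

Choose $0<\kappa\leq1$ such that $C_1\kappa\leq1/3$, and such that $C_1\kappa\leq\mu_j$ for all $W\leq j<4C_1$. Put $\varepsilon=\kappa/8$ and
\[
\gamma(dp)=\gamma_1\delta_{p_1}(dp)+\one_{[\varepsilon,1-\varepsilon]}(p)\frac{dp}{-\ln p}+\one_{[1/3,2/3]}(p)\bigl(G(p)-P(p)\bigr)dp,
\qquad\gamma_1=L-\int_\varepsilon^{1-\varepsilon}\frac{dp}{-\ln p},
\]
where $G$ is specified below.

Frullani's integral gives $\int_0^1\frac{1-p^j}{-\ln p}\,dp=\ln(j+1)$, and the integrand lies in $[0,j]$. Restricting the integral to $[\varepsilon,1-\varepsilon]$ thus lowers it by at most $\kappa j/4$. For $j\leq\sqrt L$, we also have $3\kappa j/4\leq\gamma_1(1-p_1^j)\leq\kappa j$. It follows that
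\begin{equation}\label{eq:Uj}
U_j=L-\ln(j+1)-\theta_j+\int_{1/3}^{2/3}p^jG(p)\,dp-\mu_j,\qquad\kappa j/2\leq\theta_j\leq\kappa j,
\end{equation}
where $\theta_j$ does not depend on $G$.

Choose $G$ with $v_j=\ln\tilde\alpha_{j+1}-L+\ln(j+1)+\theta_j=\theta_j+o(1)$ for $j<W$. Then~\eqref{eq:mom1} holds. For large $K$, we have $|v_j|\leq W\kappa$, so $|G|\leq C_1\kappa$. The measure is positive because its density on $[1/3,2/3]$ is at least $1/\ln3-2/3>0$. Finally, the integral in~\eqref{eq:Uj} is at most $C_1\kappa$. This is at most $\mu_j$ if $W\leq j<4C_1$, and at most $\kappa j/4$ if $j\geq4C_1$. This proves~\eqref{eq:mom2}.
\end{IEEEproof}

The total mass is $U_0=u$, as required. The atom gives $U_W\geq L-O(1)$, and~\eqref{eq:mom1} gives $U_0-U_1=\ln2+o(1)$. Together with $1-p^j\leq j(1-p)$, these facts yield
\begin{equation}\label{eq:mom3}
U_w\geq\ln\tilde\alpha_{w+1}\quad(w\leq W),\qquad u-U_j\leq j\quad(j\geq0).
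\end{equation}

\subsection*{Part 3: Normalization}

\begin{lemma}\label{lem:norm}
For every profile, the scores~\eqref{eq:score} satisfy $Z\triangleq\frac1K\sum_ke^{c_k}\leq1+e^{-\Omega(L^2)}$.
\end{lemma}

\begin{IEEEproof}
We call $e^{c_k}/K$ the \emph{contribution} of $k$. Put
\[
s_k=\av{\partial_kf}\in[0,L],\qquad B=\av f,\qquad g_k=1-\partial_kf+f_{-k}\geq0 .
\]
Dropping the minimum in~\eqref{eq:score}, and using~\eqref{eq:lambda} and $f\leq f_{-k}+\partial_kf$, we get
\begin{equation}\label{eq:cupper}
c_k\leq\av{\partial_kf-f_{-k}}=u-\av{g_k},\qquad c_k\leq\min\{s_k,\,2s_k-B\}.
\end{equation}
Since $f(\cS)\geq\one\{k\in\cS\}\partial_kf(\cS)$ and $p\geq\varepsilon$, we also have
\begin{equation}\label{eq:B}
B\geq\varepsilon s_k\qquad\text{for every }k.
\end{equation}
If $B\geq2L$, then all scores are nonpositive and $Z\leq1$. So assume that $B<2L$.

\emph{Step 1: Few indices have large scores.}
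Let $\cT$ be any set of $m\geq L^8$ indices, let $p\in[\varepsilon,p_1]$, and put $Y=|\cS_p\cap\cT|-pm$. The covariance identity behind the Margulis--Russo formula is $\E[f(\cS_p)(\one\{k\in\cS_p\}-p)]=p(1-p)\E[\partial_kf(\cS_p)]$, as one sees by conditioning on $\cS_p-k$. Since $Y$ has mean zero and is independent of $\cS_p\setminus\cT$,
\[
p(1-p)\sum_{k\in\cT}\E[\partial_kf(\cS_p)]=\E\bigl[\bigl(f(\cS_p)-f(\cS_p\setminus\cT)\bigr)Y\bigr]\leq x\,\E[f(\cS_p)]+m^2\Pr(Y>x)
\]
for every $x>0$. Here we used $0\leq f(\cS_p)-f(\cS_p\setminus\cT)\leq\min\{m,f(\cS_p)\}$ and $Y\leq m$.

Take $x=mp(1-p)/L^2$. As $p(1-p)=\Omega(1/L)$, Hoeffding's inequality~\cite{Hoeffding} gives $\Pr(Y>x)\leq e^{-2x^2/m}=e^{-\Omega(L^2)}$. Divide by $mp(1-p)$ and integrate. Since $m\leq K=e^L$, we obtain
\begin{equation}\label{eq:avg}
\frac1m\sum_{k\in\cT}s_k\leq\frac B{L^2}+\zeta,\qquad\zeta=e^{-\Omega(L^2)} .
\end{equation}

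Call $k$ \emph{heavy} if $s_k>1$, and \emph{light} otherwise. The right side of~\eqref{eq:avg} is less than $1$, so there are fewer than $L^8$ heavy indices. Apply~\eqref{eq:cupper}, the bound $e^{2s}\leq1+7s$ on $[0,1]$, and~\eqref{eq:avg} with $\cT=[K]$. The light indices contribute at most
\begin{equation}\label{eq:light}
e^{-B}(1+7B/L^2+7\zeta)\leq e^{-B/2}+7\zeta .
\end{equation}
This proves the lemma if no index is heavy. Otherwise, $B\geq\varepsilon$ by~\eqref{eq:B}. Let
\[
\cJ=\{k\colon c_k\geq L-L^{1/4}\},\qquad w=|\cJ|.
\]
Heavy indices outside $\cJ$ contribute at most $L^8e^{-L^{1/4}}=o(1/L)$. If $w=0$, then $Z\leq e^{-\varepsilon/2}+o(1)<1$. So assume that $w\geq1$. Then $B\geq\varepsilon L/2$ by~\eqref{eq:cupper} and~\eqref{eq:B}, and~\eqref{eq:light} gives
\begin{equation}\label{eq:outside}
\frac1K\sum_{k\notin\cJ}e^{c_k}=o(1/L).
\end{equation}

\emph{Step 2: Comparison with a sum of files.}
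Let $\cT\subseteq\cJ$ have size $v$, where $1\leq v\leq\sqrt L$. For $k\in\cT$, define
\[
\Gamma_k=\int p^{v-1}\E[g_k(\cS_p\cup\cT)]\,\gamma(dp),\qquad\Gamma=\max_{k\in\cT}\Gamma_k .
\]
The number $\Gamma_k$ is the part of $\av{g_k}$ that comes from the event $\cT-k\subseteq\cS_p$. It is zero for the sum of the files in $\cT$. By~\eqref{eq:cupper}, $\Gamma_k\leq u-c_k\leq L^{1/4}$. Put $\cS'=\cS_{p_1}\cup\cT$. Since $\gamma_1p_1^{v-1}\geq L/2$,
\begin{equation}\label{eq:atom}
\E[g_k(\cS')]\leq2\Gamma/L,\qquad k\in\cT.
\end{equation}
We claim that
\begin{equation}\label{eq:inside}
c_k\leq U_{v-1}-\Gamma_k+4v\Gamma/L,\qquad k\in\cT.
\end{equation}

To prove this, split the bound $c_k\leq\av{1-g_k}$ according to whether $\cT-k\subseteq\cS_p$. That event contributes exactly $U_{v-1}-\Gamma_k$. On its complement, we use $1-g_k\leq\partial_kf$. Couple the random sets element by element so that $\cS_p\subseteq\cS_{p_1}$. Condition on $\cS_p\cap\cT$, which is independent of $\cS'$, and choose $j\in\cT-k$ with $j\notin\cS_p$. We have
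\[
\partial_kf(\cS'-j)+\partial_jf(\cS')=f(\cS')-f(\cS'-j-k)\leq1+f_{-k}(\cS').
\]
As $\partial_kf$ is nondecreasing, it follows that
\[
\partial_kf(\cS_p)\leq\partial_kf(\cS'-j)\leq g_j(\cS')+g_k(\cS').
\]
By~\eqref{eq:atom}, the complement contributes at most $(u-U_{v-1})\cdot4\Gamma/L$. Now~\eqref{eq:mom3} gives~\eqref{eq:inside}.

\emph{Step 3: The case $w>W$.}
Take $v=\min\{w,\lfloor\sqrt L\rfloor\}$, which exceeds $W$. Then $4v\Gamma/L=o(1)$. By~\eqref{eq:inside} and~\eqref{eq:mom2},
\[
L-L^{1/4}\leq c_k\leq L-\ln v-\kappa(v-1)/4+o(1),\qquad k\in\cT.
\]
This forces $v=O(L^{1/4})$, so $v=w$ and $\cT=\cJ$. The indices in $\cJ$ therefore contribute at most $e^{-\kappa W/4+o(1)}$. With~\eqref{eq:outside}, this gives $Z<1$.

\emph{Step 4: The case $1\leq w\leq W$.}
Take $\cT=\cJ$. Since $\Gamma\leq L^{1/4}$, we have $\Gamma/L\leq L^{-3/4}\min\{1,\Gamma\}$. By~\eqref{eq:inside}, \eqref{eq:mom1}, and $\tilde\alpha_w=\Theta(K)$,
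\begin{equation}\label{eq:loss}
\frac1K\sum_{k\in\cJ}e^{c_k}\leq\frac{\tilde\alpha_w}{K}e^{4W\Gamma/L}\bigl(w-1+e^{-\Gamma}\bigr)\leq\frac{w\tilde\alpha_w}{K}-\Omega(\min\{1,\Gamma\}).
\end{equation}
If $\Gamma\geq1/L$, then~\eqref{eq:outside} and $w\tilde\alpha_w\leq K$ give $Z<1$. So assume that $\Gamma<1/L$. In this case we need a sharper bound for the indices outside $\cJ$.

Fix $j\in\cJ$ and $k\notin\cJ$. For every $\cS\supseteq\cJ$, we have $f(\cS)=f_{-j}(\cS)+\partial_jf(\cS)$, and hence $|f(\cS)-1|\leq g_j(\cS)$. Each of the events $k\in\cS_p$ and $k\notin\cS_p$ has probability $\Omega(1/L)$. Conditioning on them gives
\begin{equation}\label{eq:cond}
\E\bigl|f((\cS_p\cup\cJ)+k)-1\bigr|+\E\bigl|f((\cS_p\cup\cJ)-k)-1\bigr|\leq O(L)\,\E[g_j(\cS_p\cup\cJ)].
\end{equation}
At $p=p_1$, the right side is $O(\Gamma)$ by~\eqref{eq:atom}. Monotonicity of $\partial_kf$ and $f$ then yields
\begin{equation}\label{eq:small}
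s_k\leq u\,\E[\partial_kf(\cS')]=O(\lambda\Gamma),\qquad f_k^*\geq\E[f(\cS'-k)]\geq1-O(\Gamma).
\end{equation}

Write $c_k=s_k+\psi(f_k^*)$, where
\[
\psi(x)=\av{\min\{1,(N-1)(x-f_{-k})^+\}}-\lambda x .
\]
By~\eqref{eq:lambda}, $\psi$ is nonincreasing and $\lambda$-Lipschitz. So~\eqref{eq:small} gives $c_k\leq\psi(1)+O(\lambda\Gamma)$.

In the average that defines $\psi(1)$, the event $\cJ\not\subseteq\cS_p$ contributes at most $u-U_w$. Integrating~\eqref{eq:cond} against $p^w\gamma(dp)$ shows that the event $\cJ\subseteq\cS_p$ contributes at most $(N-1)\cdot O(L\Gamma)$. This is $O(\lambda\Gamma)$ by~\eqref{eq:lambda}. Therefore,
\[
c_k\leq b+x,\qquad b=u-U_w-\lambda=\ln\tau-U_w,\qquad0\leq x=O(\lambda\Gamma).
\]
By~\eqref{eq:mom3}, $e^b\leq\tau/\tilde\alpha_{w+1}$ and $b\leq W-\lambda$. Also, $x=o(\lambda)$ and $\lambda\geq L/2$. Hence
\[
e^{c_k}\leq e^b+xe^{b+x}\leq\frac{\tau}{\tilde\alpha_{w+1}}+O(\lambda e^{-\lambda/2})\,\Gamma=\frac{\tau}{\tilde\alpha_{w+1}}+o(1)\,\Gamma .
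\]
Combining this with~\eqref{eq:loss} and~\eqref{eq:trunc}, we conclude that
\[
Z\leq\frac1K\left(w\tilde\alpha_w+\frac{(K-w)\tau}{\tilde\alpha_{w+1}}\right)-\Omega(\Gamma)+o(1)\,\Gamma\leq1 .
\]
\end{IEEEproof}

Lemmas~\ref{lem:dual}, \ref{lem:tuple}, and~\ref{lem:norm}, followed by~\eqref{eq:uclose}, now give
\[
\rho(D)\geq\frac{(2-D)u+(D-1)\ln\tau}{N}-e^{-\Omega(L^2)}\geq\frac{\Lambda_\tau(D)}N-O(K^{-r-1}).
\]
The error is uniform in $\tau\leq\tau_N$, in $N$, and in $D$. Taking the supremum over $\tau$ completes the proof of Theorem~\ref{thm:main}.

\section{Converse of Theorem~\ref{thm:two}}\label{sec:conv2}

Here each $e^{c_k}$ is a ratio of two linear functions of the profile, chosen so that~\eqref{eq:norm} is an identity. The construction is modeled on the Doob transform of the random walk on the hypercube $\{0,1\}^K$. Since $\Lambda_1=0$, we may fix $\tau<1$. Put $\sigma=\sqrt\tau$ and $\alpha=\alpha_1(\tau)\geq1$.

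\subsection*{Part 1: The Scores}

Define positive weights $a_0,\ldots,a_K$, up to a common factor, by
\begin{equation}\label{eq:weights}
ja_{j-1}=(K/\sigma+K-2j)a_j,\qquad j\in[K].
\end{equation}
For a set function $f$, let $y(f)=\sum_{\cS}a_{|\cS|}f(\cS)$. Let $f^{[k]}(\cS)$ be $f(\cS)$ if $k\in\cS$, and $\partial_kf(\cS)$ otherwise. For $|\cS|=j\geq1$, the coefficient of $f(\cS)$ in $\sum_ky(f^{[k]})$ is $ja_j+ja_{j-1}-(K-j)a_j=Ka_j/\sigma$. Thus
\begin{equation}\label{eq:harmonic}
\sigma\sum_ky(f^{[k]})=Ky(f)\qquad\text{whenever }f(\emptyset)=0 .
\end{equation}

Let $y_w$ be the value of $y$ at $f(\cS)=\one\{\cT\subseteq\cS\}$, where $|\cT|=w$. For this $f$, passing to $f^{[k]}$ removes $k$ from $\cT$ if it is present and adds it otherwise. So~\eqref{eq:harmonic} gives $\sigma(wy_{w-1}+(K-w)y_{w+1})=Ky_w$ for $w\in[K]$, where the second term is absent for $w=K$. Hence $\sigma y_{w-1}/y_w$ satisfies~\eqref{eq:alpha}. We normalize the weights so that
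\[
y_1=1,\qquad\sigma y_0=\alpha .
\]

Consider a query with profile $f$, and put $\eta=1-f([K])$. The assumption $\ell(q)\leq1$ gives $\eta\geq0$. By Lemma~\ref{lem:profile}, the average of $f$ over sets of size $j$ is convex in $j$, so it is at most $(1-\eta)j/K$. Since $y_1=\sum_j\binom Kja_jj/K$, we have
\begin{equation}\label{eq:den}
0<\eta+y(f)\leq1 .
\end{equation}
Define the scores by
\begin{equation}\label{eq:score2}
e^{c_k}=\frac{\eta+\sigma y(f^{[k]})}{\eta+y(f)} .
\end{equation}
The numerator and the denominator are positive because $\eta+f([K])=1$. By~\eqref{eq:harmonic}, condition~\eqref{eq:norm} holds with $\delta=0$.

\subsection*{Part 2: Decodable Pairs}

Fix a $k$-decodable pair $(q_1,q_2)$. In this part, $\cS$ ranges over the subsets of $[K]-k$. Define
\[
\Phi(\varphi)=\sum_{\cS}(a_{|\cS|}+a_{|\cS|+1})\varphi(\cS),\qquad\Psi(\varphi)=\sum_{\cS}a_{|\cS|+1}\varphi(\cS).
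\]
Then $y(f)=\Phi(f)+\Psi(\partial_kf)$ and $y(f^{[k]})=\Phi(\partial_kf)+\Psi(f)$. Also, $\Psi(1)=1$, $\sigma\Phi(1)=\alpha$, and $\Phi\geq\Psi$ on nonnegative functions.

By~\eqref{eq:weights}, the ratio $(a_j+a_{j+1})/a_{j+1}$ decreases with $j$. The average of a monotone function over sets of size $j$ is monotone in $j$. Chebyshev's sum inequality, with weights $\binom{K-1}ja_{j+1}$, therefore gives
\begin{equation}\label{eq:cheb}
\sigma\Phi(\varphi)\geq\alpha\Psi(\varphi)\ \text{ for nonincreasing }\varphi,\qquad
\sigma\Phi(\varphi)\leq\alpha\Psi(\varphi)\ \text{ for nondecreasing }\varphi .
\end{equation}

For $n\in\{1,2\}$, let $\bar n=3-n$, and let $\eta_n$ be the value of $\eta$ for $q_n$. Put
\[
m_n(\cS)=H(A_{q_{\bar n}}\mid A_{q_n},X^{\cS+k}),\qquad\iota(\cS)=I(A_{q_1};A_{q_2}\mid X^{\cS}).
\]
Both functions are nonnegative, and $m_n$ is nonincreasing. Decodability gives $h_1(\cS)+h_2(\cS)-\iota(\cS)=1+h_n(\cS+k)+m_n(\cS)$, that is,
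\begin{equation}\label{eq:exact}
\partial_kf_n=\eta_{\bar n}+f_{\bar n}+m_n+\iota .
\end{equation}
Set
\[
\xi=\eta_1+\eta_2=1-d,\qquad x_n=\Psi(m_n),\qquad Y_n=\Phi(f_n)+\Psi(f_{\bar n})+\Psi(\iota).
\]
By~\eqref{eq:exact}, the denominator in~\eqref{eq:score2} for $q_n$ is $\xi+Y_n+x_n$. Thus $\xi+Y_n\leq1$ by~\eqref{eq:den}. At $\cS=[K]-k$, \eqref{eq:exact} reads $\xi+f_1+f_2+\iota=1$, so $\xi+Y_n>0$.

In the numerator, use~\eqref{eq:exact}, the first part of~\eqref{eq:cheb} for $m_n$, and $\Phi(\iota)\geq\Psi(\iota)$. This gives
\begin{equation}\label{eq:ratio}
e^{c_k(q_n)}\geq\frac{\eta_n+\alpha\eta_{\bar n}+\sigma Y_{\bar n}+\alpha x_n}{\xi+Y_n+x_n}\geq\frac{\eta_n+\alpha\eta_{\bar n}+\sigma Y_{\bar n}}{\xi+Y_n}.
\end{equation}
The second inequality holds because the last fraction is at most $\alpha$. Indeed, \eqref{eq:cheb} gives $\sigma\Phi(f_{\bar n})\leq\alpha\Psi(f_{\bar n})$, and together with $\sigma\leq1\leq\alpha$ and $\Psi\leq\Phi$, this implies $\sigma Y_{\bar n}\leq\alpha Y_n$.

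Multiply~\eqref{eq:ratio} over $n=1,2$ and exchange the two numerators. Each resulting fraction is a weighted mean of $1$, $\alpha$, and $\sigma$. The inequality of arithmetic and geometric means gives
\[
e^{c_k(q_1)+c_k(q_2)}\geq\prod_{n=1}^2\frac{\eta_{\bar n}+\alpha\eta_n+\sigma Y_n}{\xi+Y_n}\geq\prod_{n=1}^2\alpha^{\eta_n/(\xi+Y_n)}\sigma^{Y_n/(\xi+Y_n)}\geq\alpha^\xi\tau^{1-\xi}.
\]
The last step uses $\xi+Y_n\leq1$, which implies $\eta_n/(\xi+Y_n)\geq\eta_n$ and $Y_n/(\xi+Y_n)\leq1-\xi$.

Hence~\eqref{eq:tuple} holds with $u=\ln\alpha$ and $\lambda=\ln(\alpha/\tau)$. By Lemma~\ref{lem:dual}, the leakage is at least $\Lambda_\tau(D)/2$. Taking the supremum over $\tau$ proves Theorem~\ref{thm:two}.

\section{Converse of Theorem~\ref{thm:K2}}\label{sec:conv3}

The envelope in Theorem~\ref{thm:K2} is the supremum of the lines that lie below both curves, and it vanishes at $1+1/N$. It thus suffices to prove that $\rho$ lies above every such line of the form $(u-\lambda(D-1))/N$ with $u,\lambda>0$. Fix one.

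Let $m\in\{1,N-1\}$. The function $m(m\ln a-\ln(2-a))$ increases from $0$ to $\infty$ on $[1,2)$, so it equals $\lambda$ for some $a$. The corresponding point of~\eqref{eq:curve} has leakage $(m\ln a-\lambda(D-1))/N$. Hence $e^{u/m}\leq a<2$. In terms of $g(t)=\ln(2-e^{ut})$, we obtain
\begin{equation}\label{eq:ends}
g(t)+\lambda t\geq u\qquad\text{for }t\in\{1/(N-1),\,1\}.
\end{equation}
The function $g$ is finite and concave on $[0,1]$, with $g(0)=0$ and $g(t)\leq-ut$. In particular, \eqref{eq:ends} at $t=1/(N-1)$ gives $\lambda\geq Nu$.

For a query with profile $f$, let $s=f(\{1\})-f(\{2\})\in[-1,1]$, and define
\[
c_1=us^++g(s^-),\qquad c_2=us^-+g(s^+).
\]
Then $e^{c_1}+e^{c_2}=2$, so~\eqref{eq:norm} holds with $\delta=0$.

By symmetry, it remains to check~\eqref{eq:tuple} for a $1$-decodable tuple. Let $s_n$ be the value of $s$ for $q_n$, and put $t=\sum_ns_n^-$. Lemma~\ref{lem:profile} with $\cS=\{2\}$ gives $\sum_nf_n(\{2\})\leq d$. With $\cS=\emptyset$, it gives $\sum_nf_n(\{1\})\geq1-(N-1)d$. Therefore,
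\[
t\leq d,\qquad\sum_ns_n^+\geq(1-Nd+t)^+ .
\]

If $t>1$, then concavity and~\eqref{eq:ends} give $\sum_nc_1(q_n)+\lambda d\geq t(g(1)+\lambda)\geq u$. If $t\leq1$, then concavity gives $\sum_ng(s_n^-)\geq g(t)$, and so
\[
\sum_nc_1(q_n)+\lambda d\geq u(1-Nd+t)^++g(t)+\lambda d\geq u\bigl(1-(N-1)t\bigr)^++g(t)+\lambda t .
\]
The second inequality uses $d\geq t$ and $\lambda\geq Nu$. The last expression is concave in $t$ on each of $[0,1/(N-1)]$ and $[1/(N-1),1]$. It equals $u$ at $t=0$, and it is at least $u$ at the other endpoints by~\eqref{eq:ends}. Hence it is at least $u$ throughout. Lemma~\ref{lem:dual} completes the proof.

\section{Conclusion}\label{sec:concl}

We determined the tradeoff between download cost and MI leakage for any number of replicated, noncolluding servers, up to an error smaller than every power of the inverse number of files. We found the exact tradeoff for two files, and for two servers whose answers are no longer than a file. All three converses assign a posterior distribution to an arbitrary query using only the entropies of its answer.

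The exact value of $\rho$ for a fixed $K\geq3$ and unrestricted answers remains open. In particular, we do not know whether the length condition in Theorem~\ref{thm:two} can be removed. Theorem~\ref{thm:main} shows that any gain from longer answers decays faster than every power of $1/K$.

\end{document}
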